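\documentclass[12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools,braket,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cone}{\mathbf{c}}

\title{Freeness of deformations of non-crystallographic reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terao proved that a Coxeter arrangement is free with every constant multiplicity.
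For Weyl groups, Yoshinaga proved that the multiple mirrors can be separated into parallel hyperplanes without loss of freeness, the results being the extended Shi and Catalan arrangements.

Using gain graphs, we show that these arrangements have no counterpart for $\mathrm{H}_{3}$, for $\mathrm{H}_{4}$, or for any non-real irreducible reflection group of rank at least three whose reflections have order two.
No assumption is made on the positions of the parallel hyperplanes.
We also show that in simply-laced types the extended Shi and Catalan arrangements are the only solutions, and that no non-crystallographic dihedral group has a counterpart of the ordinary Catalan arrangement.
\end{abstract}

\section{Introduction}\label{sec:introduction}

By a \textbf{hyperplane arrangement} we mean a finite set of affine hyperplanes in $V=\C^{\ell}$.
It is \textbf{central} when all of its members are linear subspaces.
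Homogenizing an arrangement $\E$ and adjoining the hyperplane at infinity gives a central arrangement $\cone\E$, the \textbf{cone} over $\E$.

A basic source of \textbf{free} arrangements (see Definition \ref{def:free}) is the set $\A(W)$ of mirrors of a finite reflection group $W$.
For real groups, freeness survives when all the mirrors are counted with the same multiplicity.

\begin{theorem}[Terao \cite{Terao}]\label{thm:Terao}
Let $W$ be an irreducible finite Coxeter group with exponents $e_{1},\dots,e_{\ell}$ and Coxeter number $h$.
For every positive integer $m$, the multiarrangement $(\A(W),m)$ is free with exponents
\begin{align*}
(d_{1},\dots,d_{\ell})=
\begin{cases}
(kh,\dots,kh) & \text{ if } m=2k,\\
(kh+e_{1},\dots,kh+e_{\ell}) & \text{ if } m=2k+1.
\end{cases}
\end{align*}
\end{theorem}

We write $\chi_{W,m}(t)\coloneqq(t-d_{1})\cdots(t-d_{\ell})$.
Suppose that $W$ is the Weyl group of a crystallographic root system $\Phi\subseteq V^{\ast}$.
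The \textbf{extended Shi} and \textbf{extended Catalan arrangements} are
\begin{align*}
\Shi(\Phi,k)&\coloneqq\Set{\{\alpha=j\} | \alpha\in\Phi^{+},\ j\in\Z,\ -k<j\leq k},\\
\Cat(\Phi,k)&\coloneqq\Set{\{\alpha=j\} | \alpha\in\Phi^{+},\ j\in\Z,\ -k\leq j\leq k}.
\end{align*}
They contain $m=2k$ and $m=2k+1$ translates of each mirror, respectively.
The following theorem was conjectured by Edelman and Reiner \cite{ER}.

\begin{theorem}[Yoshinaga \cite{Y04}]\label{thm:Yoshinaga Weyl}
Let $\Phi$ be irreducible and $k\geq1$.
The cones over $\Shi(\Phi,k)$ and $\Cat(\Phi,k)$ are free.
The characteristic polynomials of $\Shi(\Phi,k)$ and $\Cat(\Phi,k)$ are $\chi_{W,2k}(t)$ and $\chi_{W,2k+1}(t)$.
\end{theorem}

In particular, the real forms of these arrangements have $(kh+1)^{\ell}$ and $\prod_{i}(kh+e_{i}+1)$ chambers.
Theorem \ref{thm:Terao} and these two numbers make sense for every finite Coxeter group.
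Moreover, Hoge, Mano, R\"ohrle, and Stump \cite{HMRS} extended Theorem \ref{thm:Terao} to well-generated complex reflection groups.
The arrangements themselves, however, are defined by means of a root lattice.
To ask whether the lattice is needed, we allow the translates to be placed anywhere.

\begin{definition}
Let $\A$ be a central arrangement and let $\alpha_{H}$ be a linear form defining $H\in\A$.
An \textbf{$m$-deformation} of $\A$ is an arrangement
\begin{align*}
\E=\Set{\{\alpha_{H}=a\} | H\in\A,\ a\in A_{H}},
\end{align*}
where each $A_{H}$ is an arbitrary set of $m$ complex numbers.
If $X$ is an intersection of members of $\A$, then $\E_{X}$ denotes the part of $\E$ that comes from the hyperplanes $H\supseteq X$.
We say that $\E$ is \textbf{tight} if $\cone\E_{X}$ is free for every such $X$ of codimension two.
\end{definition}

\begin{question}\label{question}
Let $W$ be an irreducible reflection group which is not a Weyl group, and let $m\geq2$.
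Does $\A(W)$ have an $m$-deformation with a free cone?
\end{question}

This is the constant multiplicity case of the extendability problem of Yoshinaga \cite{Y10}.
Hoge, Maehara, and Wiesner \cite{HMW} recently found infinitely many non-constant multiplicities in type $\mathrm{B}_{2}$ that do not extend.
On the combinatorial side, Question \ref{question} belongs to the search for nonnesting objects in non-crystallographic types (see \cite[Chapter 5]{Armstrong}).
Chen and Kriloff \cite{CK} studied the most obvious candidate, given by $\alpha=0,\pm1$ for the roots $\alpha$.
Cuntz and Stump \cite{CS} studied the related problem of finding a root poset.
We are not aware of an earlier result on these groups that covers arbitrary sets $A_{H}$.
The next examples show that such sets cannot be ignored.

\begin{example}\label{ex:pentagon}
The five sides and the five diagonals of a regular pentagon form a $2$-deformation of the arrangement of type $\mathrm{I}_{2}(5)$.
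It has five quadruple points and ten double points, so its characteristic polynomial is $(t-5)^{2}$.
Its cone is a well-known free arrangement (freeness also follows from Theorem \ref{thm:Yoshinaga plane}).
Thus the answer to Question \ref{question} is sometimes positive.
\end{example}

\begin{example}\label{ex:BC}
The lines
\begin{align*}
x\pm y\in\{0,\pm1,\pm2\},\qquad x\in\{0,\pm\tfrac12,\pm\tfrac32\},\qquad y\in\{0,\pm\tfrac12,\pm\tfrac32\}
\end{align*}
form a $5$-deformation of the arrangement of type $\mathrm{B}_{2}$ with characteristic polynomial $(t-9)(t-11)$.
Its cone is free by Theorem \ref{thm:Yoshinaga plane}, although two of the four families are not equally spaced.
See \cite{AEFY} for free deformations attached to the non-reduced root systems.
\end{example}

Our first theorem answers Question \ref{question} in rank at least three, for every $m$.

\begin{theorem}\label{main:existence}
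Let $W$ be an irreducible finite complex reflection group of rank at least three, all of whose reflections have order two, and let $m\geq2$.
The following are equivalent.
\begin{enumerate}[(1)]
\item $W$ is a Weyl group.
\item $\A(W)$ has an $m$-deformation with a free cone.
\item $\A(W)$ has a tight $m$-deformation.
\end{enumerate}
If $W$ is a Coxeter group, then they are also equivalent to the following.
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item $\A(W)$ has an $m$-deformation with characteristic polynomial $\chi_{W,m}(t)$.
\end{enumerate}
\end{theorem}

Hence there is no extended Shi or Catalan arrangement of type $\mathrm{H}_{3}$ or $\mathrm{H}_{4}$, even if only the expected characteristic polynomial is required.
The same method gives a converse of Theorem \ref{thm:Yoshinaga Weyl}.
Example \ref{ex:BC} shows that it does not extend to all root systems.

\begin{theorem}\label{main:uniqueness}
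Let $\Phi$ be an irreducible simply-laced root system of rank at least two with Weyl group $W$.
Let $\E$ be an $m$-deformation of $\A(W)$, where $m\geq2$, and put $k=\lfloor m/2\rfloor$.
The following are equivalent.
\begin{enumerate}[(1)]
\item $\cone\E$ is free.
\item $\chi(\E,t)=\chi_{W,m}(t)$.
\item A map $x\mapsto\lambda w(x)+x_{0}$, with $\lambda\in\C^{\times}$, $w\in W$, and $x_{0}\in V$, takes $\E$ to $\Shi(\Phi,k)$ if $m$ is even and to $\Cat(\Phi,k)$ if $m$ is odd.
\end{enumerate}
\end{theorem}

By Example \ref{ex:pentagon}, Theorem \ref{main:existence} fails in rank two.
For the ordinary Catalan arrangement, however, there is no exception among the Coxeter groups.

\begin{theorem}\label{main:Catalan}
Let $W$ be an irreducible finite Coxeter group of any rank.
The following are equivalent.
\begin{enumerate}[(1)]
\item $W$ is a Weyl group.
\item $\A(W)$ has a $3$-deformation with a free cone.
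\item $\A(W)$ has a $3$-deformation with characteristic polynomial $\prod_{i}(t-h-e_{i})$.
\end{enumerate}
\end{theorem}

Suyama, Torielli, and Tsujie \cite{STT} compare the additive and the multiplicative arrangement of a gain graph.
On three vertices they compute the exponents of a Ziegler restriction, after which freeness depends on the gain graph only through its characteristic polynomial.
We apply a similar reduction wherever exactly three mirrors meet in codimension two.
It forces the additive gains to be consecutive integers, after a translation and in a suitable unit.
These units must be compatible with the linear relations among the mirrors.
For the monomial groups the coefficients of the relations are multiplicative gains, and compatibility forces them to be $\pm1$.
A similar obstruction excludes every other group in Theorem \ref{main:existence}, except for $\mathrm{H}_{3}$, $\mathrm{H}_{4}$, and $G_{24}$, which we exclude by an irrationality argument.

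We do not settle Question \ref{question} for dihedral groups with $m\neq3$, nor for non-real groups of rank two.
In rank at least three, the groups that remain are $G_{25}$, $G_{26}$, and $G_{32}$ (see Remark \ref{rem:monomial}).

The paper is arranged in the following way.
Section \ref{sec:preliminaries} collects the facts on free arrangements that we need and treats gain graphs on three vertices.
Theorems \ref{main:existence}, \ref{main:uniqueness}, and \ref{main:Catalan} are proved in Sections \ref{sec:existence}, \ref{sec:uniqueness}, and \ref{sec:Catalan}, respectively.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Characteristic polynomials of deformations}

We follow \cite{OT} for the general theory.
A \textbf{flat} of an arrangement is a nonempty intersection of some of its members.
For a central arrangement $\A$, let $L_{2}(\A)$ be the set of flats of codimension two, and for a flat $X$ put $\A_{X}\coloneqq\Set{H\in\A | H\supseteq X}$.
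We call $X\in L_{2}(\A)$ a \textbf{triple flat} if $|\A_{X}|=3$.

The characteristic polynomial of an arrangement $\E$ begins with
\begin{align*}
\chi(\E,t)=t^{\ell}-|\E|t^{\ell-1}+b_{2}(\E)t^{\ell-2}-\cdots,
\qquad
b_{2}(\E)=\sum_{p}(n_{p}-1).
\end{align*}
Here $p$ runs over the flats of $\E$ of codimension two and $n_{p}$ is the number of members of $\E$ that contain $p$.
If $\E$ is an $m$-deformation of $\A$, then each $p$ is a translate of a unique $X\in L_{2}(\A)$.
Therefore
\begin{align}\label{eq:local sum}
b_{2}(\E)=\sum_{X\in L_{2}(\A)}b_{2}(\E_{X}).
\end{align}

For $X\in L_{2}(\A)$ we regard $\E_{X}$ as a line arrangement in the plane $V/X$.
If $n=|\A_{X}|$, then it has $\binom{n}{2}m^{2}$ pairs of crossing lines, and hence
\begin{align}\label{eq:sigma}
b_{2}(\E_{X})=\binom{n}{2}m^{2}-\sigma(\E_{X}),
\qquad\text{where}\quad
\sigma(\E_{X})\coloneqq\sum_{p}\binom{n_{p}-1}{2}
\end{align}
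and $p$ runs over the intersection points of $\E_{X}$.

\subsection{Freeness of deformations}

Let $S$ be the ring of polynomial functions on $V$ and $\Der(S)$ the module of polynomial vector fields.
The degree of a vector field is the degree of its coefficients.

\begin{definition}\label{def:free}
For a central arrangement $\A$ and a positive integer $m$, put
\begin{align*}
D(\A,m)\coloneqq\Set{\theta\in\Der(S) | \theta(\alpha_{H})\in\alpha_{H}^{m}S\text{ for all }H\in\A}.
\end{align*}
The multiarrangement $(\A,m)$ is \textbf{free with exponents} $(d_{1},\dots,d_{\ell})$ if $D(\A,m)$ has a basis of homogeneous elements of these degrees.
We call $\A$ \textbf{free} if $(\A,1)$ is free.
\end{definition}

If $\E$ is an $m$-deformation of $\A$, then $(\A,m)$ is the Ziegler restriction of $\cone\E$ to the hyperplane at infinity.

\begin{theorem}[Ziegler \cite{Ziegler}]\label{thm:Ziegler}
Let $\E$ be an $m$-deformation of $\A$ such that $\cone\E$ is free.
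Then every nonzero homogeneous element of $D(\A,m)$ is the part of highest degree of a polynomial vector field tangent to all members of $\E$.
\end{theorem}

For $X\in L_{2}(\A)$, the multiarrangement $(\A_{X},m)$ in $V/X$ is always free.
We denote its exponents by $(d_{1}^{X},d_{2}^{X})$.
They satisfy $d_{1}^{X}+d_{2}^{X}=m|\A_{X}|$ (see \cite{Ziegler}).

\begin{theorem}[Yoshinaga {\cite[Theorem 3.2 and Corollary 3.3]{Y05}}]\label{thm:Yoshinaga plane}
Let $\E$ be an $m$-deformation of $\A$ and $X\in L_{2}(\A)$.
Then $b_{2}(\E_{X})\geq d_{1}^{X}d_{2}^{X}$, with equality if and only if $\cone\E_{X}$ is free.
\end{theorem}

\begin{proposition}[{\cite[Corollary 4.6]{ATW}}]\label{prop:ATW}
If $(\A,m)$ is free with exponents $(d_{1},\dots,d_{\ell})$, then
\begin{align*}
\sum_{i<j}d_{i}d_{j}=\sum_{X\in L_{2}(\A)}d_{1}^{X}d_{2}^{X}.
\end{align*}
\end{proposition}

\begin{lemma}\label{lem:tight}
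Let $\E$ be an $m$-deformation of $\A$.
\begin{enumerate}[(1)]
\item If $\cone\E$ is free, then $\E$ is tight.
\item If $\A=\A(W)$ for an irreducible finite Coxeter group $W$ and $\chi(\E,t)=\chi_{W,m}(t)$, then $\E$ is tight.
\item If $\E$ is tight, $X\in L_{2}(\A)$, and $n=|\A_{X}|$, then $\sigma(\E_{X})\geq n(n-2)m^{2}/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\cone\E_{X}$ is a localization of $\cone\E$, and localizations of free arrangements are free \cite[Theorem 4.37]{OT}.
This proves (1).

Under the hypothesis of (2), the identity \eqref{eq:local sum}, Theorem \ref{thm:Terao}, and Proposition \ref{prop:ATW} give $\sum_{X}b_{2}(\E_{X})=\sum_{X}d_{1}^{X}d_{2}^{X}$.
Hence equality holds in Theorem \ref{thm:Yoshinaga plane} for every $X$.

For (3), combine \eqref{eq:sigma} with $b_{2}(\E_{X})=d_{1}^{X}d_{2}^{X}\leq n^{2}m^{2}/4$.
\end{proof}

\subsection{Gain graphs on three vertices}

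We use the notation of \cite{STT}, with gains in the additive group of $\C$.
Given three $m$-element sets $A,B,C\subseteq\C$, let $\Gamma$ be the gain graph on $\{1,2,3\}$ with the edges
\begin{align*}
[1,2,a]\quad(a\in A),\qquad[2,3,b]\quad(b\in B),\qquad[1,3,c]\quad(c\in C).
\end{align*}
Its \textbf{affinographic arrangement} $\A(\Gamma)$ has one hyperplane $\{x_{i}-x_{j}=g\}$ for each edge $[i,j,g]$.
Let $T$ be the number of balanced triangles of $\Gamma$, that is, of solutions of $a+b=c$.
Then $b_{2}(\A(\Gamma))=3m^{2}-T$.
By Theorem \ref{thm:Terao} in type $\mathrm{A}_{2}$, the two exponents of the Ziegler restriction have product $\lfloor9m^{2}/4\rfloor$.
So Theorem \ref{thm:Yoshinaga plane} yields, as in \cite[Section 5]{STT},
\begin{align}\label{eq:triangles}
\cone\A(\Gamma)\text{ is free}\quad\Longleftrightarrow\quad T=\lceil3m^{2}/4\rceil.
\end{align}

The next lemma is a torsion-free form of the equality case of Pollard's theorem \cite{Pollard,NOOS}.
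We include a direct proof, which uses the symmetric chain decomposition of \cite{BTK}.
We write $\overline{A}$ for the average of the elements of $A$.

\begin{lemma}\label{lem:progression}
Suppose that $m\geq2$ and $\cone\A(\Gamma)$ is free.
Then $A$, $B$, and $C$ are arithmetic progressions with a common difference $\delta$.
Moreover, $\overline{A}+\overline{B}-\overline{C}$ equals $0$ if $m$ is odd and $\pm\delta/2$ if $m$ is even.
\end{lemma}
\begin{proof}
Order $\C=\mathbb{R}^{2}$ lexicographically and write $A=\{a_{0}<\dots<a_{m-1}\}$ and $B=\{b_{0}<\dots<b_{m-1}\}$.
A \emph{cell} is a pair $(i,j)$ with $0\leq i,j\leq m-1$.
Its \emph{level} is $i+j$ and its \emph{value} is $a_{i}+b_{j}$.
Call it \emph{balanced} if its value lies in $C$.
There are $T$ balanced cells.

A \emph{square of size $p$} is a set of cells $[i,i+p-1]\times[j,j+p-1]$ with $i,j\geq0$ and $i+j=m-p$.
Its two \emph{hooks} are the two paths along its boundary from the corner $(i,j)$ to the corner $(i+p-1,j+p-1)$.
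A hook has $2p-1$ cells with strictly increasing values, so at most $\min\{m,2p-1\}$ of them are balanced.
Removing a hook leaves the square of size $p-1$ with corner $(i+1,j)$ or $(i,j+1)$.
Consequently, every hook of every square occurs in a partition of all the cells into hooks of lengths $1,3,\dots,2m-1$.
Since
\begin{align*}
\sum_{p=1}^{m}\min\{m,2p-1\}=\lceil3m^{2}/4\rceil,
\end{align*}
it follows from \eqref{eq:triangles} that every hook of length $2p-1$ has exactly $\min\{m,2p-1\}$ balanced cells.

Now put $p=\lceil m/2\rceil$.
Then every cell in a square of size $p$ is balanced.
These squares cover all the cells on the $2p-1$ levels $m-p,\dots,m+p-2$.
If $m$ is odd, this makes $m$ levels.

Suppose that $m=2p$, and consider a square of size $p+1$.
Its hooks run from level $p-1$ to level $3p-1$, and their $m-1$ inner cells are balanced.
Hence exactly one of the two end cells is balanced.
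If it is the lower one, then the two cells of the square on level $p$ have the second smallest element of $C$ as their value.
Otherwise they have the smallest.
The squares with lower corners $(i,j)$ and $(i+1,j-1)$ share the cell $(i+1,j)$ on level $p$, so the same alternative holds for all of these squares.
Thus all the cells on level $p-1$ are balanced, or all the cells on level $3p-1$ are.

In every case we have found $m$ consecutive levels that consist of balanced cells.
Their average is $m-1$ if $m$ is odd and $m-1\pm\frac12$ if $m$ is even.
A monotone lattice path from $(0,0)$ to $(m-1,m-1)$ meets these levels in $m$ cells, whose values list $C$ in increasing order.
So on these levels the value of a cell depends only on its level.
Level $m-1$ gives
\begin{align*}
a_{i+1}-a_{i}=b_{m-1-i}-b_{m-2-i}\qquad(0\leq i\leq m-2).
\end{align*}
If $m\geq3$, then level $m-2$ is also among our levels, and it gives
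\begin{align*}
a_{i+1}-a_{i}=b_{m-2-i}-b_{m-3-i}\qquad(0\leq i\leq m-3).
\end{align*}
Hence all consecutive differences in $A$ and in $B$ are equal to one number $\delta$.
The value on level $l$ is then $\overline{A}+\overline{B}+(l-m+1)\delta$, and the assertions on $C$ follow.
\end{proof}

Let $\E$ be a tight $m$-deformation of $\A$ with $m\geq2$, and let $X$ be a triple flat.
We can scale the three forms vanishing on $X$ so that one is the sum of the other two.
Then $\E_{X}$ is of the form $\A(\Gamma)$, up to a factor on which all the forms vanish, and Lemma \ref{lem:progression} applies.
In particular, if $H\in\A$ contains a triple flat, then we can rescale $\alpha_{H}$ so that $A_{H}$ is an arithmetic progression with difference $1$.
This determines $\alpha_{H}$ up to sign.
Let $\Phi(\E)$ be the set of all the forms $\pm\alpha_{H}$ obtained in this way, and put $c(\pm\alpha_{H})\coloneqq\pm\overline{A_{H}}$.
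Lemma \ref{lem:progression} now reads as follows.

\begin{corollary}\label{cor:roots}
Let $\E$ be a tight $m$-deformation of $\A$ with $m\geq2$.
For every triple flat $X$, the members of $\A_{X}$ are defined by forms $\alpha,\beta,\gamma\in\Phi(\E)$ such that $\alpha+\beta+\gamma=0$.
These forms are unique up to a common sign, and
\begin{align*}
c(\alpha)+c(\beta)+c(\gamma)=
\begin{cases}
0 & \text{ if $m$ is odd},\\
\pm\frac12 & \text{ if $m$ is even}.
\end{cases}
\end{align*}
\end{corollary}

\begin{remark}\label{rem:unique}
Call two members of $\A$ \textbf{adjacent} if they meet in a triple flat, and suppose that the resulting graph on $\A$ is connected.
Consider a choice of defining forms $\pm\alpha_{H}$ for all $H\in\A$ such that, on each triple flat, the three forms add up to zero with suitable signs.
The pair $\pm\alpha_{H}$ determines the pairs of all the adjacent hyperplanes.
Hence any two such choices differ by a common scalar factor.
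\end{remark}

\section{Proof of Theorem \ref{main:existence}}\label{sec:existence}

Throughout this section, $m\geq2$.
We name the reflection groups as in the classification of Shephard and Todd \cite{ST}.
The data on their flats can be found in \cite[Appendix C]{OT}.

We begin with the monomial groups.
In the language of \cite{STT}, their mirrors $x_{i}=\zeta x_{j}$ are the edges of a complete graph with multiplicative gains.

\begin{lemma}\label{lem:monomial}
If $r\geq3$, then $\A(G(r,p,3))$ has no tight $m$-deformation.
\end{lemma}
\begin{proof}
Suppose that $\E$ is one.
For any $r$-th roots of unity $\zeta$ and $\eta$, the identity
\begin{align*}
(x_{1}-\zeta x_{2})+\zeta(x_{2}-\eta x_{3})=x_{1}-\zeta\eta x_{3}
\end{align*}
describes a triple flat.
Write the elements of $\Phi(\E)$ that define these three mirrors as
\begin{align*}
\pm\lambda_{\zeta}(x_{1}-\zeta x_{2}),\qquad\pm\mu_{\eta}(x_{2}-\eta x_{3}),\qquad\pm\nu_{\zeta\eta}(x_{1}-\zeta\eta x_{3}).
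\end{align*}
By Corollary \ref{cor:roots}, we have $\lambda_{\zeta}=\pm\nu_{\zeta\eta}$ and $\mu_{\eta}=\pm\zeta\lambda_{\zeta}$.
The first equation with $\eta=\zeta^{-1}$ gives $\lambda_{\zeta}=\pm\nu_{1}$.
The second with $\eta=1$ then gives $\mu_{1}=\pm\zeta\nu_{1}$ for every $\zeta$.
Hence $r\leq2$.
\end{proof}

\begin{remark}\label{rem:monomial}
The proof does not involve the coordinate hyperplanes.
So for $r\geq3$ and $\ell\geq3$, an arrangement obtained from $\A(G(r,p,\ell))$ by taking $m$ translates of each mirror $x_{i}=\zeta x_{j}$ never has a free cone, whatever number of translates is taken of the mirrors $x_{i}=0$.
Thus the monomial groups with reflections of higher order are also excluded.
The only other irreducible groups of rank at least three with such reflections are $G_{25}$, $G_{26}$, and $G_{32}$.
\end{remark}

\begin{lemma}\label{lem:orbit}
Let $W$ be $\mathrm{H}_{3}$, $G_{24}$, or $G_{27}$, and let $\E$ be a tight $m$-deformation of $\A(W)$.
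Then every mirror contains a triple flat, and $\Phi(\E)$ is a single $W$-orbit.
\end{lemma}
\begin{proof}
The group $W$ permutes its mirrors transitively, through its quotient by the center $Z$.
We have the following data.
\begin{align*}
\begin{array}{c|c|c|c|c|c}
W & |Z| & W/Z & |\A(W)| & \text{triple flats} & \text{degree of adjacency}\\ \hline
\mathrm{H}_{3} & 2 & \mathfrak{A}_{5} & 15 & 10 & 4\\
G_{24} & 2 & \mathrm{PSL}_{2}(7) & 21 & 28 & 8\\
G_{27} & 6 & \mathfrak{A}_{6} & 45 & 120 & 16
\end{array}
\end{align*}
The stabilizer of a mirror in $W/Z$ has order $4$, $8$, and $8$, respectively.
By the lists of maximal subgroups \cite{Atlas}, a proper subgroup of $W/Z$ that contains it has order at most $12$, $24$, and $24$.
Hence a connected component of the adjacency graph is the whole graph or has at most three vertices.
The last column of the table excludes the latter.

By Corollary \ref{cor:roots} and Remark \ref{rem:unique}, for each $w\in W$ there is a scalar $\lambda_{w}$ with $w\Phi(\E)=\lambda_{w}\Phi(\E)$.
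If $w$ is the reflection in $H$, then $w\alpha_{H}=-\alpha_{H}$, and so $\lambda_{w}=\pm1$.
Thus $\Phi(\E)$ is stable under $W$.
It is a single orbit because $W$ is transitive on the mirrors and takes $\alpha_{H}$ to $-\alpha_{H}$.
\end{proof}

\begin{corollary}\label{cor:G27}
$\A(G_{27})$ has no tight $m$-deformation.
\end{corollary}
\begin{proof}
The center of $G_{27}$ contains a scalar of order three.
It cannot preserve $\Phi(\E)$, which has only two elements for each mirror.
\end{proof}

For the other two groups we examine the flats that lie in four or five mirrors.
By an \textbf{$\alpha$-line} of $\E_{X}$ we mean a member on which $\alpha$ is constant.

\begin{lemma}\label{lem:irrational}
Let $\E$ be a tight $m$-deformation of $\A$ and $X\in L_{2}(\A)$.
Suppose that $\alpha,\beta,\gamma\in\Phi(\E)$ define three distinct members of $\A_{X}$ and that
\begin{align}\label{eq:irrational}
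\alpha+\beta=\mu\gamma\qquad\text{with }\mu\notin\mathbb{Q}.
\end{align}
\begin{enumerate}[(1)]
\item All the points where an $\alpha$-line, a $\beta$-line, and a $\gamma$-line meet lie on one and the same $\gamma$-line.
There are at most $m$ of them.
\item If any three of the $n$ members of $\A_{X}$ satisfy a relation of the form \eqref{eq:irrational}, then
\begin{align}\label{eq:chain}
\frac{n(n-2)}{4}m^{2}\leq\sigma(\E_{X})\leq\sum_{p}\binom{n_{p}}{3}\leq\binom{n}{3}m.
\end{align}
In particular, $m=2$ if $n$ is $4$ or $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Between two such points, the values of $\alpha$, $\beta$, and $\gamma$ change by integers $i$, $j$, and $l$ with $i+j=\mu l$.
Hence $l=0$.
Since a $\gamma$-line meets the $\alpha$-lines in $m$ points, (1) follows.

The first inequality in \eqref{eq:chain} is Lemma \ref{lem:tight}(3), the second holds term by term, and the third follows from (1).
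Together they give $m\leq2(n-1)/3$.
\end{proof}

\begin{lemma}\label{lem:G24}
$\A(G_{24})$ has no tight $m$-deformation.
\end{lemma}
\begin{proof}
Suppose that $\E$ is one.
By Lemma \ref{lem:orbit}, all the elements of $\Phi(\E)$ have the same length with respect to an invariant Hermitian form.
Choose a flat $X$ of type $\mathrm{B}_{2}$, and let $\alpha,\beta\in\Phi(\E)$ define two orthogonal mirrors through $X$.
The reflection in a third mirror through $X$ exchanges these two, so we may assume that it takes $\alpha$ to $-\beta$.
This third mirror is then defined by $\alpha+\beta$, and the fourth by $\alpha-\beta$.
Let $\gamma\in\Phi(\E)$ define the third, and let $\gamma'$ be its image under the reflection in $\{\beta=0\}$.
For some $\mu$ with $|\mu|=\sqrt2$ we have
\begin{align*}
\alpha+\beta=\mu\gamma,\qquad\alpha-\beta=\mu\gamma',\qquad\gamma+\gamma'=\frac{2}{\mu}\alpha,\qquad\gamma-\gamma'=\frac{2}{\mu}\beta.
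\end{align*}

By Lemma \ref{lem:irrational}, we have $m=2$, and all the terms in \eqref{eq:chain} are equal to $8$.
A quadruple point would make the second inequality strict.
Hence $\E_{X}$ has eight triple points, two for each choice of three directions.
They account for all $24$ pairs of crossing lines, so there is no double point.

The $\alpha$-lines and the $\beta$-lines form a parallelogram.
By Lemma \ref{lem:irrational}(1), one $\gamma$-line passes through two of its vertices, and so does one $\gamma'$-line.
These two lines are the diagonals.
They meet at the center of the parallelogram, which lies on no $\alpha$-line and no $\beta$-line.
This is a double point, a contradiction.
\end{proof}

In type $\mathrm{H}_{3}$ a single flat cannot suffice when $m=2$, because of Example \ref{ex:pentagon}.
We will also use the function $c$.

\begin{lemma}\label{lem:H3}
$\A(\mathrm{H}_{3})$ has no tight $m$-deformation.
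\end{lemma}
\begin{proof}
Suppose that $\E$ is one.
By Lemma \ref{lem:orbit}, after a homothety $\Phi(\E)$ is the usual root system of type $\mathrm{H}_{3}$.
Take simple roots $\gamma_{1},\gamma_{2},\gamma_{3}$ with reflections $s_{1},s_{2},s_{3}$ such that $s_{1}s_{2}$, $s_{2}s_{3}$, and $s_{1}s_{3}$ have orders $5$, $3$, and $2$.
Put $w=s_{2}s_{1}$ and, for $j\in\Z/5\Z$,
\begin{align*}
\alpha_{j}\coloneqq w^{j}\gamma_{2},\qquad\beta_{j}\coloneqq w^{j}\gamma_{3}.
\end{align*}
The roots $\alpha_{j}$ define the five mirrors through a flat $X$, and they are the consecutive vertices of a regular pentagon centered at the origin.
With $\tau=(1+\sqrt5)/2$ we have
\begin{align}\label{eq:golden}
\alpha_{j-1}+\alpha_{j+1}=\tau^{-1}\alpha_{j},\qquad\alpha_{j-2}+\alpha_{j+2}=-\tau\alpha_{j}.
\end{align}
Every three-element subset of $\Z/5\Z$ is uniquely of the form $\{j-d,j,j+d\}$ with $d\in\{1,2\}$.
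We call $j$ its \emph{apex}.
Lemma \ref{lem:irrational} gives $m=2$ and
\begin{align}\label{eq:fifteen}
\sigma(\E_{X})\geq15.
\end{align}

Since $w\gamma_{3}=\gamma_{3}+\gamma_{2}$, we have $\alpha_{j}+\beta_{j}-\beta_{j+1}=0$, and these three roots belong to a triple flat.
By Corollary \ref{cor:roots}, $c(\alpha_{j})+c(\beta_{j})-c(\beta_{j+1})=\pm\frac12$.
Summing over $j$ shows that $\sum_{j}c(\alpha_{j})$ is rational.
Therefore
\begin{align}\label{eq:rational}
\sum_{j}y_{j}\in\mathbb{Q}\qquad\text{whenever }\{\alpha_{j}=y_{j}\}\in\E_{X}\text{ for all }j.
\end{align}

We claim that all the triples of concurrent lines with apex $j$ use the same $\alpha_{j}$-line.
For a fixed $d$ this is Lemma \ref{lem:irrational}(1).
Suppose that a triple with $d=1$ uses $\{\alpha_{j}=y_{j}\}$ and a triple with $d=2$ uses $\{\alpha_{j}=y_{j}'\}$.
Let $\{\alpha_{i}=y_{i}\}$, for $i\neq j$, be the other four lines in these triples.
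By \eqref{eq:golden},
\begin{align*}
\sum_{i}y_{i}=y_{j}+\tau^{-1}y_{j}-\tau y_{j}'=\tau(y_{j}-y_{j}').
\end{align*}
Since $y_{j}-y_{j}'$ is an integer, \eqref{eq:rational} forces $y_{j}=y_{j}'$, as claimed.

Call this $\alpha_{j}$-line \emph{principal} and the other $\alpha_{j}$-line \emph{secondary}.
(If no concurrent triple has apex $j$, make an arbitrary choice.)
In a subset of $\Z/5\Z$ with at least four elements, every element is the apex of a three-element subset.
So at most three lines pass through any point of a secondary line.
A triple point on a secondary line also lies on a principal line.
It therefore accounts for exactly two of the $20$ crossing pairs that consist of a principal and a secondary line.
Hence the points on secondary lines contribute at most $10$ to $\sigma(\E_{X})$.

First, suppose that the five principal lines are not concurrent.
Among themselves they have either one quadruple point and no triple point, or at most two triple points and no quadruple point.
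Thus $\sigma(\E_{X})\leq10+3$.

Next, suppose that they are concurrent.
Their common point contributes $6$, and we may take it as the origin.
The secondary lines are then $\{\alpha_{j}=\varepsilon_{j}\}$ with $\varepsilon_{j}=\pm1$.
Any other triple point lies on a principal $\alpha_{j}$-line and on two secondary lines with indices $j\pm d$, and $\varepsilon_{j-d}+\varepsilon_{j+d}=0$ by \eqref{eq:golden}.
Among five signs there are at most six pairs of opposite ones.
Thus $\sigma(\E_{X})\leq6+6$.

Both cases contradict \eqref{eq:fifteen}.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{main:existence}]
Let $W$ be an irreducible finite complex reflection group of rank at least three, all of whose reflections have order two, and let $m\geq2$.
The following are equivalent, where (4) is included only if $W$ is a Coxeter group.
\begin{enumerate}[(1)]
\item $W$ is a Weyl group.
\item $\A(W)$ has an $m$-deformation with a free cone.
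\item $\A(W)$ has a tight $m$-deformation.
\item $\A(W)$ has an $m$-deformation with characteristic polynomial $\chi_{W,m}(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:Yoshinaga Weyl}, (1) implies (2) and (4).
By Lemma \ref{lem:tight}, each of (2) and (4) implies (3).

Suppose that $W$ is not a Weyl group.
By the classification, $W$ is some $G(r,p,\ell)$ with $r\geq3$, or one of
\begin{align*}
\mathrm{H}_{3},\quad G_{24},\quad G_{27},\quad G_{29},\quad\mathrm{H}_{4},\quad G_{31},\quad G_{33},\quad G_{34}.
\end{align*}
In each case there is a flat $Y$ of codimension three such that $\A(W)_{Y}$ is the arrangement of a group $W'$, where $W'=W$ if the rank is three, and otherwise $W'$ is as follows.
\begin{align*}
\begin{array}{c|ccccc}
W & G(r,p,\ell) & G_{29} & \mathrm{H}_{4} & G_{31} & G_{33},\ G_{34}\\ \hline
W' & G(r,p,3) & G(4,4,3) & \mathrm{H}_{3} & G(4,2,3) & G(3,3,3)
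\end{array}
\end{align*}
If $\E$ were a tight $m$-deformation of $\A(W)$, then $\E_{Y}$ would be a tight $m$-deformation of $\A(W')$.
This is impossible by Lemma \ref{lem:monomial}, Corollary \ref{cor:G27}, Lemma \ref{lem:G24}, and Lemma \ref{lem:H3}.
Hence (3) implies (1).
\end{proof}

\section{Proof of Theorem \ref{main:uniqueness}}\label{sec:uniqueness}

An \textbf{alcove} of a crystallographic root system $\Phi$ is a chamber of the infinite real arrangement of the hyperplanes $\{\alpha=j\}$ with $\alpha\in\Phi$ and $j\in\Z$.
The affine Weyl group preserves this arrangement and permutes the alcoves transitively.

\begin{lemma}[Shi \cite{Shi87,Shi99}]\label{lem:Shi}
Let $k_{\alpha}$, for $\alpha\in\Phi^{+}$, be integers such that
\begin{align*}
k_{\alpha}+k_{\beta}\leq k_{\alpha+\beta}\leq k_{\alpha}+k_{\beta}+1\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^{+}.
\end{align*}
Then the inequalities $k_{\alpha}<\alpha<k_{\alpha}+1$ define an alcove.
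\end{lemma}

\begin{theorem}[Restatement of Theorem \ref{main:uniqueness}]
Let $\Phi$ be an irreducible simply-laced root system of rank at least two with Weyl group $W$.
Let $\E$ be an $m$-deformation of $\A(W)$, where $m\geq2$, and put $k=\lfloor m/2\rfloor$.
The following are equivalent.
\begin{enumerate}[(1)]
\item $\cone\E$ is free.
\item $\chi(\E,t)=\chi_{W,m}(t)$.
\item A map $x\mapsto\lambda w(x)+x_{0}$, with $\lambda\in\C^{\times}$, $w\in W$, and $x_{0}\in V$, takes $\E$ to $\Shi(\Phi,k)$ if $m$ is even and to $\Cat(\Phi,k)$ if $m$ is odd.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:Yoshinaga Weyl}, (3) implies (1) and (2).
By Lemma \ref{lem:tight}, it remains to prove (3) when $\E$ is tight.

Two distinct mirrors are adjacent exactly when they are not orthogonal, so the adjacency graph is connected.
On each triple flat, three roots add up to zero.
By Corollary \ref{cor:roots} and Remark \ref{rem:unique}, $\Phi(\E)$ is a scalar multiple of $\Phi$.
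After a homothety we may assume that $\Phi(\E)=\Phi$.
A translation by $x_{0}$ adds $\alpha(x_{0})$ to $c(\alpha)$, so we may also prescribe the values of $c$ on the simple roots.

First, suppose that $m$ is odd.
Let $c$ vanish on the simple roots.
By Corollary \ref{cor:roots}, $c(\alpha+\beta)=c(\alpha)+c(\beta)$ whenever $\alpha$, $\beta$, and $\alpha+\beta$ are roots.
Induction on the height gives $c=0$, that is, $\E=\Cat(\Phi,k)$.

Next, suppose that $m$ is even.
Let $c$ be $\frac12$ on the simple roots, and put $k_{\alpha}\coloneqq c(\alpha)-\frac12$ for $\alpha\in\Phi^{+}$.
By Corollary \ref{cor:roots},
\begin{align*}
k_{\alpha+\beta}-k_{\alpha}-k_{\beta}\in\{0,1\}\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^{+}.
\end{align*}
Induction on the height shows that every $k_{\alpha}$ is an integer, and Lemma \ref{lem:Shi} provides an alcove.
The arrangement $\E$ consists of the hyperplanes $\{\alpha=j\}$ with $j\in\Z$ and $k_{\alpha}-k<j\leq k_{\alpha}+k$.
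In each direction, these are the $k$ nearest integral hyperplanes on either side of the alcove.
The same description applied to the fundamental alcove gives $\Shi(\Phi,k)$.
Hence an element of the affine Weyl group takes $\E$ to $\Shi(\Phi,k)$.
\end{proof}

\section{Proof of Theorem \ref{main:Catalan}}\label{sec:Catalan}

In this section, $W$ is the dihedral group of type $\mathrm{I}_{2}(n)$ with $n\geq5$.
It acts on $\C^{2}$ by $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, where $\zeta$ runs over the $n$-th roots of unity.
The mirrors are defined by the forms $\alpha_{\zeta}\coloneqq u-\zeta v$.
There is no triple flat, so we study the vector field given by Theorem \ref{thm:Ziegler} instead.

By Theorem \ref{thm:Terao}, the exponents of $(\A(W),3)$ are $(n+1,2n-1)$.
Consider the $W$-invariant vector field
\begin{align*}
\theta_{0}\coloneqq\big((n-1)u^{n+1}+(n+1)uv^{n}\big)\partial_{u}+\big((n+1)u^{n}v+(n-1)v^{n+1}\big)\partial_{v}.
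\end{align*}
At the point $(u,v)=(\zeta z,1)$ we have $\theta_{0}(\alpha_{\zeta})=\zeta\varphi(z)$, where
\begin{align*}
\varphi(z)\coloneqq(n-1)(z^{n+1}-1)-(n+1)(z^{n}-z).
\end{align*}
Substituting $z=e^{s}$ gives, with $\kappa=n(n^{2}-1)/6$,
\begin{align}
\varphi(e^{s})&=2e^{(n+1)s/2}\left((n-1)\sinh\frac{(n+1)s}{2}-(n+1)\sinh\frac{(n-1)s}{2}\right)\notag\\
&=\kappa\,e^{(n+1)s/2}s^{3}\left(1+\frac{n^{2}+1}{40}s^{2}+O(s^{4})\right).\label{eq:expansion}
\end{align}
So $\varphi$ has a triple zero at $z=1$, and $\theta_{0}\in D(\A(W),3)$.

A \textbf{lift} of $\theta_{0}$ consists of a vector field $\theta=\theta_{0}+\theta_{1}+\cdots$, with $\theta_{j}$ homogeneous of degree $n+1-j$, and of cubic polynomials
\begin{align*}
P_{\zeta}(y)=y^{3}+a_{1,\zeta}y^{2}+a_{2,\zeta}y+a_{3,\zeta}
\end{align*}
such that $P_{\zeta}(\alpha_{\zeta})$ divides $\theta(\alpha_{\zeta})$ for every $\zeta$.
The \textbf{trivial lift} is given by $\theta=\theta_{0}$ and $P_{\zeta}=y^{3}$.

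\begin{lemma}\label{lem:comparison}
Let $j\in\{1,2,3\}$, and suppose that two lifts have the same coefficients $a_{i,\zeta}$ for all $i<j$ and all $\zeta$.
Let $\delta_{\zeta}$ be the difference of their coefficients $a_{j,\zeta}$.
Then there are constants $c_{0}$ and $c_{1}$ such that
\begin{align*}
\delta_{\zeta}=
\begin{cases}
c_{0}+c_{1}\zeta & \text{ if } j=1,\\
c_{0}\zeta & \text{ if $j=2$ and $n$ is odd},\\
\zeta(c_{0}+c_{1}\zeta^{n/2}) & \text{ if $j=2$ and $n$ is even},\\
0 & \text{ if } j=3.
\end{cases}
\end{align*}
\end{lemma}
\begin{proof}
Write $\theta(\alpha_{\zeta})=P_{\zeta}(\alpha_{\zeta})(g_{0,\zeta}+g_{1,\zeta}+\cdots)$ with $g_{i,\zeta}$ homogeneous of degree $n-2-i$, and use primes for the second lift.
Then $g_{0,\zeta}=g_{0,\zeta}'=\theta_{0}(\alpha_{\zeta})/\alpha_{\zeta}^{3}$.
We claim that $\theta_{i}=\theta_{i}'$ and $g_{i,\zeta}=g_{i,\zeta}'$ for $0<i<j$.
Indeed, if this holds for the smaller indices, then the parts of degree $n+1-i$ give
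\begin{align*}
(\theta_{i}-\theta_{i}')(\alpha_{\zeta})=\alpha_{\zeta}^{3}(g_{i,\zeta}-g_{i,\zeta}'),
\end{align*}
and $D(\A(W),3)$ is zero in degrees at most $n$.
The parts of degree $n+1-j$ now give
\begin{align*}
(\theta_{j}-\theta_{j}')(\alpha_{\zeta})\equiv\delta_{\zeta}\,\theta_{0}(\alpha_{\zeta})/\alpha_{\zeta}^{j}\pmod{\alpha_{\zeta}^{3}}.
\end{align*}
Write $\theta_{j}-\theta_{j}'=F\partial_{u}+G\partial_{v}$ and $\psi\coloneqq\varphi/(z-1)^{j}$.
At $(u,v)=(\zeta z,1)$ we obtain
\begin{align*}
F(\zeta z,1)-\zeta G(\zeta z,1)\equiv\delta_{\zeta}\zeta^{1-j}\psi(z)\pmod{(z-1)^{3}}.
\end{align*}

Expand $\delta_{\zeta}\zeta^{1-j}=\sum_{r=0}^{n-1}\widehat{\delta}_{r}\zeta^{r}$ and compare the coefficients of the character $\zeta^{r}$.
We find that $\widehat{\delta}_{r}\psi$ is congruent modulo $(z-1)^{3}$ to a linear combination of the powers $z^{i}$ such that $0\leq i\leq n+1-j$ and $i\equiv r$ or $r-1$ modulo $n$.
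Unless
\begin{align}\label{eq:exceptions}
(j,r)\in\{(1,0),(1,1),(2,0)\},
\end{align}
only $z^{r-1}$ and $z^{r}$ can occur.
These two powers and all multiples of $(z-1)^{3}$ are annihilated by the linear functional
\begin{align*}
\Lambda(f)\coloneqq\left.\left(\frac{d^{2}}{ds^{2}}-\frac14\right)\left(e^{-(r-1/2)s}f(e^{s})\right)\right|_{s=0}.
\end{align*}
Hence $\widehat{\delta}_{r}\Lambda(\psi)=0$ outside the cases \eqref{eq:exceptions}.

Put $\mu=(n+2-j)/2-r$.
Since $e^{s}-1=e^{s/2}s(1+s^{2}/24+O(s^{4}))$, the expansion \eqref{eq:expansion} gives
\begin{align*}
e^{-(r-1/2)s}\psi(e^{s})=\kappa\,e^{\mu s}s^{3-j}\left(1+\left(\frac{n^{2}+1}{40}-\frac{j}{24}\right)s^{2}+O(s^{4})\right).
\end{align*}
Therefore
\begin{align*}
\frac{\Lambda(\psi)}{\kappa}=
\begin{cases}
2 & \text{ if } j=1,\\
n-2r & \text{ if } j=2,\\
\mu^{2}+(n^{2}-9)/20 & \text{ if } j=3.
\end{cases}
\end{align*}
This vanishes only for $(j,r)=(2,n/2)$.
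So $\widehat{\delta}_{r}=0$ except in this case and in the cases \eqref{eq:exceptions}, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:dihedral}
If $n\geq5$ and $\A(W)$ has a $3$-deformation with a free cone, then $n=6$.
\end{lemma}
\begin{proof}
Let $\E$ be such a deformation.
By Theorem \ref{thm:Ziegler}, there is a lift of $\theta_{0}$ for which $\E$ is given by the equations $P_{\zeta}(\alpha_{\zeta})=0$.
We apply Lemma \ref{lem:comparison} three times.
Comparison with the trivial lift gives $a_{1,\zeta}=c_{0}+c_{1}\zeta$, so after a translation we may assume that $a_{1,\zeta}=0$.
A second comparison with the trivial lift shows that $a_{2,\zeta}/\zeta$ is constant if $n$ is odd and depends only on $\zeta^{n/2}$ if $n$ is even.
Finally, multiplying $\theta_{j}$ and $a_{j,\zeta}$ by $(-1)^{j}$ produces another lift, and comparison with it gives $a_{3,\zeta}=0$.

For a $2n$-th root of unity $\xi$, put $p=u/\xi$, $q=\xi v$, and $\varepsilon=\xi^{n}=\pm1$.
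Then $\alpha_{\xi^{2}}=\xi(p-q)$.
We have shown that the three lines of $\E$ in this direction are given by
\begin{align*}
p-q=0\qquad\text{and}\qquad(p-q)^{2}=t_{\varepsilon},
\end{align*}
where $t_{+}$ and $t_{-}$ are constants, equal to each other if $n$ is odd.
They are nonzero because the three lines are distinct.
In particular, $\E$ is $W$-invariant.
Averaging over $W$, we may assume that $\theta$ is invariant as well.

The invariant polynomials are generated by $\rho=uv$ and $J=u^{n}+v^{n}$.
Over them, the invariant vector fields are generated by $E=u\partial_{u}+v\partial_{v}$ and $E'=v^{n-1}\partial_{u}+u^{n-1}\partial_{v}$ (see \cite[Section 6.3]{OT}).
Since $\theta_{0}=(n-1)JE+2\rho E'$ and $\theta-\theta_{0}$ has degree at most $n$, there are a polynomial $f$ and a constant $b$ such that
\begin{align*}
\theta=\big((n-1)J+f(\rho)\big)E+(2\rho+b)E'.
\end{align*}
We have $\rho=pq$, $J=\varepsilon(p^{n}+q^{n})$, and $E'(p-q)=-\varepsilon(p^{n-1}-q^{n-1})$.
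Put
\begin{align*}
R\coloneqq(n-1)(p^{n}+q^{n})-(2pq+b)\frac{p^{n-1}-q^{n-1}}{p-q}.
\end{align*}
Since $\theta$ is tangent to the lines of $\E$, for both signs $\varepsilon$ we have
\begin{align}\label{eq:tangent}
R=-\varepsilon f(pq)\qquad\text{whenever }(p-q)^{2}=t_{\varepsilon}.
\end{align}

First, suppose that $n$ is odd.
Then $t_{+}=t_{-}$, so $R=0$ whenever $(p-q)^{2}=t_{+}$.
Since $n\geq5$, there is $\omega\neq\pm1$ with $\omega^{n-1}=1$.
Choose $q$ with $(\omega-1)^{2}q^{2}=t_{+}$ and put $p=\omega q$.
Then $R=(n-1)(\omega+1)q^{n}\neq0$, a contradiction.

Next, suppose that $n=2N$, where $N\geq3$.
In terms of $t=(p-q)^{2}$ and $\rho=pq$, the Chebyshev expansions read
\begin{align*}
p^{n}+q^{n}&=2\rho^{N}+\sum_{i=1}^{N}\frac{N}{i}\binom{N+i-1}{2i-1}t^{i}\rho^{N-i},\\
\frac{p^{n-1}-q^{n-1}}{p-q}&=\sum_{i=0}^{N-1}\frac{n-1}{2i+1}\binom{N+i-1}{2i}t^{i}\rho^{N-1-i}.
\end{align*}
So $R=R(t,\rho)$, and for $1\leq i\leq N$ the coefficient of $\rho^{N-i}$ in $R$ is
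\begin{align*}
(n-1)\binom{N+i-1}{2i-1}\left(\frac{n+1}{2i+1}t^{i}-\frac{b}{N+i-1}t^{i-1}\right).
\end{align*}
By \eqref{eq:tangent}, the polynomial $R(t_{+},\rho)+R(t_{-},\rho)$ in $\rho$ is zero.
With $\pi_{i}\coloneqq t_{+}^{i}+t_{-}^{i}$ and $\beta\coloneqq b/(n+1)$, this gives
\begin{align*}
\pi_{i}=\frac{2i+1}{N+i-1}\beta\pi_{i-1}\qquad(1\leq i\leq N).
\end{align*}
Starting from $\pi_{0}=2$, we obtain
\begin{align*}
\pi_{1}=\frac{6\beta}{N},\qquad\pi_{2}=\frac{30\beta^{2}}{N(N+1)},\qquad\pi_{3}=\frac{210\beta^{3}}{N(N+1)(N+2)}.
\end{align*}
Here $\beta\neq0$, since otherwise $t_{+}=t_{-}=0$.
The power sums of two numbers satisfy $2\pi_{3}=3\pi_{1}\pi_{2}-\pi_{1}^{3}$.
This becomes
\begin{align*}
35N^{2}=45N(N+2)-18(N+1)(N+2),
\end{align*}
that is, $(N-3)(2N-3)=0$.
Hence $N=3$.
\end{proof}

We can now complete the proof of the last theorem.

\begin{theorem}[Restatement of Theorem \ref{main:Catalan}]
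Let $W$ be an irreducible finite Coxeter group of any rank.
The following are equivalent.
\begin{enumerate}[(1)]
\item $W$ is a Weyl group.
\item $\A(W)$ has a $3$-deformation with a free cone.
\item $\A(W)$ has a $3$-deformation with characteristic polynomial $\prod_{i}(t-h-e_{i})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:Yoshinaga Weyl}, (1) implies (2) and (3).
In rank one $W$ is a Weyl group, and in rank at least three Theorem \ref{main:existence} applies.
In rank two, (3) implies (2) by Lemma \ref{lem:tight}(2).
By Lemma \ref{lem:dihedral}, (2) implies that $W$ is of type $\mathrm{I}_{2}(n)$ with $n\in\{3,4,6\}$, which is a Weyl group.
\end{proof}

\end{document}
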